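\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{tgpagella}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PA}{\textnormal{PA}}
\newcommand{\PAT}{\textnormal{PAT}}
\newcommand{\CT}{\textnormal{CT}}
\newcommand{\KF}{\textnormal{KF}}
\newcommand{\WKF}{\textnormal{WKF}}
\newcommand{\PUTB}{\textnormal{PUTB}}
\newcommand{\ACA}{\textnormal{ACA}}
\newcommand{\Cons}{\textnormal{Cons}}
\newcommand{\Comp}{\textnormal{Comp}}
\newcommand{\Sent}{\textnormal{Sent}}
\newcommand{\Next}{\textnormal{Next}}
\newcommand{\eq}{\textnormal{eq}}
\newcommand{\conj}{\textnormal{and}}
\newcommand{\all}{\textnormal{all}}
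\newcommand{\La}{\mathscr{L}}
\newcommand{\df}[1]{\textbf{#1}}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\val}[1]{{#1}^{\circ}}
\newcommand{\tuple}[1]{\langle #1 \rangle}
\newcommand{\qcr}[1]{\ulcorner #1 \urcorner}
\newcommand{\monus}{\mathbin{\dot{-}}}
\newcommand{\cf}{\mathrel{\#}}

\title{Weak Kleene truth defines strong Kleene truth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fujimoto left open whether the truth predicate of the Kripke--Feferman theory $\KF$ can be defined in its weak Kleene counterpart $\WKF$. We prove that it can, provided that the language has a term for cut-off subtraction or suitable terms for the syntactic constructors. Some proviso of this kind is necessary. The predicate we define is consistent, although $\WKF$ has no consistency axiom. Consequently $\KF$, $\WKF$, and their consistent extensions all define one another. We also show that the result fails when induction is restricted to arithmetical formulae.
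\end{abstract}

\section{Introduction}

Type-free truth theories add to Peano Arithmetic, $\PA$, a predicate $T$ which applies also to sentences containing $T$. The best known of them is $\KF$, due to Feferman \cite{feferman91}. It describes the fixed points of Kripke's construction \cite{kripke} for the strong Kleene scheme. The weak Kleene scheme, in which a compound sentence has a truth value only if all its components have one, gives rise to the theory $\WKF$.

In \cite{fujimoto}, Fujimoto proposed to compare truth theories by asking whether one can define the truth predicate of the other while keeping arithmetic fixed. This relation is finer than the comparison of arithmetical consequences, and it is meant to measure the conceptual strength of a theory. He proved that $\KF$ and $\WKF$ have the same arithmetical consequences and that $\KF$ defines the truth predicate of $\WKF$. The converse was left open. As far as we know, it has remained open for the usual formulation of these theories, with symbols for primitive recursive functions.

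The closest results concern the \emph{least} fixed points over the \emph{standard} model. Cain and Damnjanovic \cite{cain} showed that in the language with only $0,S,+,\times$, the complexity of the least weak Kleene fixed point depends on the G\"odel coding. They also showed that one additional function symbol makes it $\Pi^1_1$-complete, like its strong counterpart. Speranski \cite{speranski} showed that cut-off subtraction can serve as that symbol. However, the axioms of $\WKF$ do not say that $T$ is the least fixed point. Sentences with a truth value may depend on one another in an ill-founded way, and then we lose the transfinite induction by which such reductions are verified.

A similar obstacle is familiar from the typed theory $\CT^-$, where one cannot use induction along a nonstandard sequence of formulae. A way around it goes back to Lachlan \cite{lachlan} and was isolated by Kossak and Wcis\l{}o \cite{kossakwcislo}. Our starting point is its use by Wcis\l{}o \cite{wcislo} in the study of propositional soundness.\footnote{The conservativity question which motivated \cite{wcislo} has since been answered by Cie\'sli\'nski \cite{cieslinski}, by a different method. We borrow the idea of the rank argument from \cite{wcislo}, but none of our proofs depends on the results of that paper.} Each formula in the sequence tests its predecessor and, whatever the outcome, gets a higher rank, unless the maximal rank has been reached. The ranks are well-ordered and the indices are not, so the maximal rank is attained.

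Here we carry this idea over to type-free truth and answer Fujimoto's question positively (Theorem \ref{th_uniform}). Our ranks are initial parts of the strong Kleene construction, and reaching the maximal rank means reaching a fixed point. We attach rank-increasing formulae to the nodes of a recursive tree and look at the nodes whose formulae behave classically. There are two possibilities:
\begin{itemize}
	\item This part of the tree is ill-founded. Then the rank argument yields a strong Kleene fixed point.
	\item It is well-founded with respect to all definable sets. Then we have enough transfinite induction to define the least strong Kleene fixed point.
\end{itemize}

In both cases the fixed point is consistent. Thus neither the evaluation scheme nor the consistency axiom affects the conceptual strength of Kripke--Feferman truth. In particular, $\KF$ defines the truth predicate of $\KF+\Cons$. Without induction for the truth predicate, the two schemes do come apart (Theorem \ref{th_no_induction}).

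\section{Preliminaries}

\subsection{Truth theories}

The language $\La$ contains $0,S,+,\times$ and possibly symbols for other primitive recursive functions, whose defining equations we count among the axioms of $\PA$. We let $\La_T=\La\cup\{T\}$, and $\PAT$ is $\PA$ with induction for all $\La_T$-formulae. The primitive logical symbols are $=,\neg,\wedge,\forall$. We fix a coding for which the syntactic operations are primitive recursive and have their usual properties provably in $\PA$. Our notation is collected in the appendix, and general background can be found in \cite{halbach}.

Throughout the paper we assume that \emph{at least one} of the following holds.
\begin{itemize}
	\item[(A)] $\La$ has a term for cut-off subtraction $a\monus b$.
	\item[(B)] $\La$ has terms $\eq(a,b)$, $\conj(a,b)$, $\all(a,b)$ which, provably in $\PA$, form an equation from two terms, a conjunction from two formulae, and a universal formula from a variable and a formula, and which do not return formulae on any other arguments.
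\end{itemize}
Condition (A) covers the language with all primitive recursive function symbols, under any coding. Condition (B) holds even for the language $\{0,S,+,\times\}$ if expressions are coded as tagged pairs by the pairing polynomial $(a+b)^2+a$. In Section \ref{sec_language} we explain why some assumption is needed.

We write $F\phi$ for $T\neg\phi$, and $D\phi$ for $T\phi\vee F\phi$.

\begin{definition} \label{def_kf}
	Both $\KF$ and $\WKF$ extend $\PAT$ with the following axioms. Here $s,t$ range over closed terms, and $\phi,\psi,\forall v\,\eta$ over $\La_T$-sentences.
	\begin{itemize}
		\item $Tx\rightarrow x\in\Sent$.
		\item $T(s=t)\equiv \val{s}=\val{t}$ \ and \ $F(s=t)\equiv\val{s}\neq\val{t}$.
		\item $T(Tt)\equiv T\val{t}$ \ and \ $F(Tt)\equiv(\val{t}\notin\Sent\vee F\val{t})$.
		\item $F\neg\phi\equiv T\phi$.
		\item $T(\phi\wedge\psi)\equiv T\phi\wedge T\psi$.
		\item $T\forall v\,\eta\equiv\forall x\,T\eta(\num{x})$.
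	\end{itemize}
	The remaining axioms of $\KF$ are:
	\begin{itemize}
		\item $F(\phi\wedge\psi)\equiv F\phi\vee F\psi$.
		\item $F\forall v\,\eta\equiv\exists x\,F\eta(\num{x})$.
	\end{itemize}
	The remaining axioms of $\WKF$ are:
	\begin{itemize}
		\item $F(\phi\wedge\psi)\equiv D\phi\wedge D\psi\wedge(F\phi\vee F\psi)$.
		\item $F\forall v\,\eta\equiv\forall x\,D\eta(\num{x})\wedge\exists x\,F\eta(\num{x})$.
	\end{itemize}
	The axiom $\Cons$ says that no sentence satisfies both $T$ and $F$. The axiom $\Comp$ says that every sentence satisfies $D$. The theories $\KF^-$ and $\WKF^-$ result from restricting induction to $\La$-formulae.\footnote{With full induction, both theories prove that closed terms of equal value are interchangeable under $T$, so it does not matter whether the quantifier axioms use numerals or closed terms. Under (A), our main proof applies $T$ only to sentences, so the conventions about non-sentences do not matter either.}
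\end{definition}

The \df{status} of a sentence $\phi$ in a model is the pair of truth values of $T\phi$ and $F\phi$. We call $\phi$ \df{determinate} if $D\phi$ holds, \df{plainly true} if only $T\phi$ holds, and \df{plainly false} if only $F\phi$ holds. In the last two cases, $\phi$ is \df{classical}. The axioms of $\WKF$ directly give:
\begin{equation} \label{eq_det}
	D\neg\phi\equiv D\phi,\qquad D(\phi\wedge\psi)\equiv D\phi\wedge D\psi,\qquad D\forall v\,\eta\equiv\forall x\,D\eta(\num{x}).
\end{equation}

\begin{definition}[Fujimoto]
	An $\La_T$-theory $U$ \df{defines} an $\La_T$-theory $V$ if there is an $\La_T$-formula $\tau(x)$ such that $U$ proves every axiom of $V$ with all subformulae $Tt$ replaced by $\tau(t)$.
\end{definition}

It is convenient to treat the truth axioms as fixed point equations. A \df{positive operator} is a map $\Phi(X)=\{x:\varphi(x,X)\}$, where $\varphi$ is an $\La$-formula with a set variable $X$ occurring only under an even number of negations. Such operators are monotone. A set $X$ is \df{closed} if $\Phi(X)\subseteq X$.

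\begin{definition}
	Let $\cf$ be a symmetric relation given by an $\La$-formula. We write $X\perp Y$ if there are no $x\in X$ and $y\in Y$ with $x\cf y$. A set $X$ is \df{coherent} if $X\perp X$. An operator $\Phi$ \df{respects} $\cf$ if $X\perp Y$ implies $\Phi(X)\perp\Phi(Y)$, for all subsets $X,Y$ of any model of $\PA$.
\end{definition}

If $\cf$ is empty, then every operator respects it and every set is coherent. The case of real interest is the following. Every sentence has the form $\neg^k\theta$, where $\theta$ is not a negation. Consider the table:
\begin{center}
\begin{tabular}{l|l|l}
	$\theta$ & $X$ verifies $\theta$ & $X$ falsifies $\theta$\\ \hline
	$s=t$ & $\val{s}=\val{t}$ & $\val{s}\neq\val{t}$\\
	$Tt$ & $\val{t}\in\Sent$ and $\val{t}\in X$ & $\val{t}\notin\Sent$ or $\neg\val{t}\in X$\\
	$\phi\wedge\psi$ & $\phi\in X$ and $\psi\in X$ & $\neg\phi\in X$ or $\neg\psi\in X$\\
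	$\forall v\,\eta$ & $\eta(\num{x})\in X$ for all $x$ & $\neg\eta(\num{x})\in X$ for some $x$
\end{tabular}
\end{center}
The \df{components} of $\neg^k\theta$ are, in the four cases: none; $\val{t}$, if it is a sentence; $\phi$ and $\psi$; all $\eta(\num{x})$. We say that $X$ \df{decides} $\phi$ if $\phi\in X$ or $\neg\phi\in X$.

Let $\Phi_s(X)$ consist of the sentences $\neg^k\theta$ such that either $k$ is even and $X$ verifies $\theta$, or $k$ is odd and $X$ falsifies $\theta$. Let $\Phi_w(X)$ consist of those members of $\Phi_s(X)$ all of whose components are decided by $X$. Both operators are positive. Any fixed point of $\Phi_s$ satisfies the truth axioms of $\KF$, and any fixed point of $\Phi_w$ satisfies those of $\WKF$.

For these two operators, $x\cf y$ will mean that one of $x,y$ is a sentence and the other is its negation. Coherence is then the axiom $\Cons$. If $X$ verifies $\theta$ and $Y$ falsifies it, the table provides a member of $X$ whose negation is in $Y$. Hence both operators respect $\cf$.

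We will use two classical results.\footnote{For the first, see \cite{gaifman}. For the second, see \cite{simpson}, Lemma V.1.4.}

\begin{theorem}[MRDP theorem in $\PA$] \label{th_mrdp}
	Every $\Sigma_1$-formula is equivalent in $\PA$ to a formula $\exists\bar{z}\;p=q$, where $p,q$ are terms built from variables and $0,S,+,\times$.
\end{theorem}

\begin{theorem}[Kleene normal form] \label{th_normal_form}
	For every $\Sigma^1_1$-formula $\xi(x)$ without free set variables, there is a primitive recursive relation $R$ such that $\ACA_0$ proves $\forall x\,\big(\xi(x)\equiv\exists f\,\forall m\;R(x,f[m])\big)$.
\end{theorem}

\subsection{Hierarchies and ranks}

In this subsection we fix a model $(M,T)\models\PAT$ and a positive operator $\Phi$ respecting a relation $\cf$. A \df{class} is a subset of $M$ definable in $(M,T)$ with parameters. Since we have full induction, $M$ together with its classes is a model of $\ACA_0$.

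For a class $H$ of pairs, we write $x\leq_H y$ if $\tuple{x,y}\in H$, and $x<_Hy$ if in addition $\tuple{y,x}\notin H$. We set
\begin{displaymath}
	|H|=\{x:x\leq_Hx\},\qquad H_{\leq y}=\{x:x\leq_Hy\},\qquad H_{<y}=\{x:x<_Hy\}.
\end{displaymath}

\begin{definition}
	A class $H$ is a \df{hierarchy} if:
	\begin{itemize}
		\item $H\subseteq|H|\times|H|$, the relation $\leq_H$ is transitive, and any two elements of $|H|$ are comparable.
		\item $|H|$ is coherent.
		\item $H_{\leq y}=\Phi(H_{<y})$ for every $y\in|H|$.
	\end{itemize}
	An \df{initial segment} of $H$ is the restriction of $H$ to a downward closed subclass of $|H|$.
\end{definition}

One should read $x\leq_Hy$ as ``$x$ enters the iteration of $\Phi$ no later than $y$.'' We do not require well-foundedness, so being a hierarchy is an arithmetical property of $H$. The empty class is a hierarchy, and so is every initial segment of a hierarchy. By monotonicity, every hierarchy satisfies
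\begin{equation} \label{eq_sound}
	|H|\subseteq\Phi(|H|).
\end{equation}

Hierarchies will be our ranks. To increase them, we regard a class $X$ as the family of its sections $X_w=\{y:\tuple{w,y}\in X\}$. Let $U$ be the union of those sections which are hierarchies, and put
\begin{displaymath}
	\Next(X)=U\cup\big\{\tuple{x,y}:x\in\Phi(|U|),\ y\in\Phi(|U|)\setminus|U|\big\}.
\end{displaymath}
The relation $x\in\Next(X)$ is expressed by an $\La$-formula with the set variable $X$, though not by a positive one. The test ``$X_w$ is a hierarchy'' plays the role which the stopping conditions play in \cite{wcislo}: thanks to it, we need no inductive hypothesis about $X$.

\begin{lemma} \label{lem_hierarchies}
	Suppose that no class is a coherent fixed point of $\Phi$. Then:\footnote{The first item is the familiar way of obtaining a fixed point from a pseudohierarchy, used by Avigad in \cite{avigad}. The second is the usual comparison argument.}
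	\begin{enumerate}
		\item If $H$ is a hierarchy, then every nonempty subclass of $|H|$ has a $\leq_H$-least element.
		\item Of any two hierarchies, one is an initial segment of the other.
		\item For every class $X$, the class $\Next(X)$ is a hierarchy. Every section of $X$ which is a hierarchy is a proper initial segment of $\Next(X)$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	(1) Suppose that $Z\subseteq|H|$ is nonempty and has no least element. Let
	\begin{displaymath}
		J=\{x\in|H|:\forall z\in Z\ \ x<_Hz\}.
	\end{displaymath}
	This class is coherent and downward closed, so $J\subseteq\Phi(J)$ by \eqref{eq_sound}. Conversely, let $x\in\Phi(J)$ and $z\in Z$. Choose $z'\in Z$ with $z'<_Hz$. Since $J\subseteq H_{<z'}$, we have $x\in\Phi(H_{<z'})=H_{\leq z'}$, and so $x<_Hz$. Thus $x\in J$. This makes $J$ a coherent fixed point, contrary to the assumption.

	(2) Given hierarchies $H$ and $K$, let
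	\begin{displaymath}
		J=\{y\in|H|:\forall x\leq_Hy\ \ H_{\leq x}=K_{\leq x}\}.
	\end{displaymath}
	Then $J\subseteq|H|\cap|K|$, the class $J$ is downward closed in both hierarchies, and they agree on it. It suffices to show that $J=|H|$ or $J=|K|$. If not, use (1) to choose a $\leq_H$-least $a\in|H|\setminus J$ and a $\leq_K$-least $b\in|K|\setminus J$. Then $H_{<a}=J=K_{<b}$, and hence
	\begin{displaymath}
		H_{\leq a}=\Phi(J)=K_{\leq b}.
	\end{displaymath}
	Take any $x\leq_Ha$. If $x\in J$, then $H_{\leq x}=K_{\leq x}$. Otherwise $x\in\Phi(J)\setminus J$. Then $x$ is equivalent to $a$ in $H$ and to $b$ in $K$, so $H_{\leq x}=\Phi(J)=K_{\leq x}$. This shows that $a\in J$, a contradiction.

	(3) By (2), the sections of $X$ which are hierarchies form a chain under the initial segment relation. Any three elements of $|U|$ therefore lie in a single such section, which shows that $U$ is a linear preorder and that $|U|$ is coherent. If $X_w$ is such a section and $y\in|X_w|$, then $U_{\leq y}=(X_w)_{\leq y}$ and $U_{<y}=(X_w)_{<y}$. So $U$ is a hierarchy, and $X_w$ is an initial segment of it.

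	By \eqref{eq_sound} and the assumption, $|U|\subsetneq\Phi(|U|)$. The class $\Phi(|U|)$ is coherent, since $\Phi$ respects $\cf$. Now $H=\Next(X)$ arises from $U$ by putting all the new elements on one top level. For a new element $y$ we have $H_{<y}=|U|$ and $H_{\leq y}=\Phi(|U|)$. Thus $H$ is a hierarchy, and $U$ is a proper initial segment of it.
\end{proof}

We can now state our counterpart of the Rank Lemma from \cite{kossakwcislo} and \cite{wcislo}. For a class $P$ and a definable relation $\prec$, not necessarily transitive, let
\begin{displaymath}
	P^{\prec v}=\{\tuple{w,y}\in P:w\prec v\}.
\end{displaymath}

\begin{lemma}[Rank Lemma] \label{lem_rank}
	Let $G$ and $P$ be classes such that:
	\begin{itemize}
		\item If $v\in G$ and $w\prec v$, then $w\in G$.
		\item If $v\in G$, then $P_v=\Next(P^{\prec v})$.
		\item Some nonempty class $Z\subseteq G$ has no $\prec$-minimal element.
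	\end{itemize}
	Then some class is a coherent fixed point of $\Phi$.
\end{lemma}

\begin{proof}
	Suppose not, so that Lemma \ref{lem_hierarchies} applies. By item (3), $P_v$ is a hierarchy for every $v\in G$. If $w\prec v\in G$, then $P_w$ is both a hierarchy and a section of $P^{\prec v}$. By (3) again, $|P_w|\subsetneq|P_v|$.

	Fix $v\in Z$, put $H=P_v$, and let
	\begin{displaymath}
		Z'=\{x\in|H|:\exists w\in Z\ \ x\notin|P_w|\}.
	\end{displaymath}
	This class is nonempty, as $v$ has a $\prec$-predecessor in $Z$. By (1), it has a least element $a$. Choose $w\in Z$ with $a\notin|P_w|$. By (2), $P_w$ is an initial segment of $H$, so $|P_w|\subseteq H_{<a}$. Finally, choose $u\in Z$ with $u\prec w$, and $b\in|P_w|\setminus|P_u|$. Then $b\in Z'$ and $b<_Ha$, a contradiction.
\end{proof}

\section{Fixed points in models of $\WKF$}

\subsection{Definable fixed points for arbitrary positive operators}

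The following theorem is the core of the paper.

\begin{theorem} \label{th_main}
	Let $(M,T)\models\WKF$, and let $\Phi$ be a positive operator respecting $\cf$. Then $\Phi$ has a coherent fixed point definable in $(M,T)$.
\end{theorem}

To apply the Rank Lemma, we need to carry out recursions under the weak Kleene truth predicate. The first difficulty is that a sentence such as $\exists y\,(y=g(\num{a})\wedge Ty)$ is determinate only if \emph{all} sentences are. The next lemma removes this difficulty. It is the only place where we use (A) or (B).\footnote{If $\La$ has a symbol for $g$, one can simply take $T(g(\bar{x}))$. The idea of making do with cut-off subtraction comes from \cite{speranski}.}

\begin{lemma} \label{lem_call}
	Let $g(\bar{x})$ be a primitive recursive function whose values are sentences, provably in $\PA$. Then there is an $\La_T$-formula $\beta(\bar{x})$ such that in every model of $\WKF$ and for all $\bar{a}$, the sentences $\beta(\num{\bar{a}})$ and $g(\bar{a})$ have the same status.
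\end{lemma}

\begin{proof}
	By Theorem \ref{th_mrdp}, choose terms $p,q$ in the variables $\bar{x},y,\bar{z}$ such that $\PA$ proves $g(\bar{x})=y\equiv\exists\bar{z}\;p=q$. We define a term $r(\bar{x},y,\bar{z},w)$.

	Under (A), put $d=1\monus\big((p\monus q)+(q\monus p)\big)$ and
	\begin{displaymath}
		r=d\times y+(1\monus d)\times\qcr{\neg\,0=0}.
	\end{displaymath}
	The value of $r$ is $y$ if $p=q$, and the sentence $\neg\,0=0$ otherwise.

	Under (B), put
	\begin{displaymath}
		\delta(a,b)=\conj\big(\all(a,\qcr{0=0}),\,\all(b,\eq(a,a))\big),\qquad r=\conj\big(y,\,\delta(p+w,q+w)\big).
	\end{displaymath}
	The value of $\delta(a,b)$ is a sentence exactly when $a$ is a variable and $b=a$, and then it is plainly true. So the value of $r$ is a sentence exactly when $p=q$ and $p+w$ is a variable. In that case it is the conjunction of $g(\bar{x})$ with a plainly true sentence, and it has the status of $g(\bar{x})$. Since there are arbitrarily large codes of variables, a suitable $w$ exists whenever $p=q$.

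	A sentence $Tt$ has the status of $\val{t}$ if $\val{t}$ is a sentence, and it is plainly false otherwise. Fix $\bar{a}$ and consider all numerical instances of the formula $T(r(\num{\bar{a}},y,\bar{z},w))$. In both cases, at least one instance has the status of $g(\bar{a})$, and every instance either has this status or is plainly false. Let
	\begin{displaymath}
		\beta(\bar{x}):=\neg\,\forall y\,\forall\bar{z}\,\forall w\ \neg T(r).
	\end{displaymath}
	By the axioms, $F\beta(\num{\bar{a}})$ holds iff all the instances satisfy $F$, that is, iff $Fg(\bar{a})$. By the axioms and \eqref{eq_det}, $T\beta(\num{\bar{a}})$ holds iff all the instances are determinate and one of them satisfies $T$, that is, iff $Tg(\bar{a})$.
\end{proof}

\begin{proposition} \label{prop_recursion}
	Let $\prec$ be a primitive recursive relation, and let $A(x,X)$ be any $\La$-formula with a set variable $X$. In every model of $\WKF$ there are classes $G$ and $P$ such that for all $v$:
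	\begin{itemize}
		\item $v\in G$ iff $w\in G$ for all $w\prec v$.
		\item If $v\in G$, then $P_v=\{x:A(x,P^{\prec v})\}$.
	\end{itemize}
\end{proposition}

\begin{proof}
	We may assume that $X$ occurs in $A$ only in the form $u\in X$, with $u$ a variable. Let $\beta(u)$ be a standard $\La_T$-formula, possibly with numerals substituted for its other variables. We write $A(x,\beta)$ for the result of replacing each $u\in X$ by $\beta(u)$, with bound variables renamed if necessary. External induction on $A$, using the axioms and \eqref{eq_det}, shows that for all $m$:
	\begin{itemize}
		\item[(i)] If all $\beta(\num{n})$ are determinate, then $A(\num{m},\beta)$ is determinate.
		\item[(ii)] If all $\beta(\num{n})$ are classical, then $A(\num{m},\beta)$ is classical, and it satisfies $T$ iff $A(m,\{n:T\beta(\num{n})\})$ holds.
	\end{itemize}

	We also need a converse: the output should be classical only if all the inputs are. To arrange this, put
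	\begin{displaymath}
		\alpha:=\forall u\,\neg\big(\beta(u)\wedge\neg\beta(u)\big),\qquad \gamma[\beta](x):=\alpha\wedge\neg\big(\alpha\wedge\neg A(x,\beta)\big).
	\end{displaymath}
	For any sentence $\phi$, the sentence $\neg(\phi\wedge\neg\phi)$ satisfies $T$ iff $D\phi$, and it satisfies $F$ iff $T\phi\wedge F\phi$. We distinguish three cases.
	\begin{itemize}
		\item Some $\beta(\num{n})$ is not determinate. By \eqref{eq_det}, neither is $\alpha$, nor any $\gamma[\beta](\num{m})$.
		\item All $\beta(\num{n})$ are determinate, and one of them satisfies both $T$ and $F$. Then $T\alpha$ and $F\alpha$. By (i), $F(\alpha\wedge\neg A(\num{m},\beta))$ holds. So both conjuncts of $\gamma[\beta](\num{m})$ satisfy $T$, and the first also satisfies $F$. Hence $\gamma[\beta](\num{m})$ satisfies both $T$ and $F$.
		\item All $\beta(\num{n})$ are classical. Then $\alpha$ is plainly true, and $\gamma[\beta](\num{m})$ has the status of $A(\num{m},\beta)$.
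	\end{itemize}
	Together with (ii), this gives:
	\begin{itemize}
		\item[(iii)] All $\gamma[\beta](\num{m})$ are classical iff all $\beta(\num{n})$ are classical. In that case, $T\gamma[\beta](\num{m})$ holds iff $A(m,\{n:T\beta(\num{n})\})$.
	\end{itemize}

	It remains to diagonalise. Define a primitive recursive function $g$ as follows. If $e$ is a formula with free variables among $v_0,v_1,v_2$, and $w\prec v$, then $g(e,v,\tuple{w,y})$ is the sentence $e(\num{e},\num{w},\num{y})$. Otherwise it is $\neg\,0=0$. Let $\beta(v_0,v_1,u)$ be the formula given by Lemma \ref{lem_call} for $g$. Let $e$ be the code of the formula $\gamma[\beta](v_2)$, in which $v_0,v_1$ are left free. Write $\gamma_v(x)$ for the sentence $e(\num{e},\num{v},\num{x})$, and set
	\begin{displaymath}
		G=\{v:\gamma_v(x)\textnormal{ is classical for all }x\},\qquad P=\{\tuple{v,x}:T\gamma_v(x)\}.
	\end{displaymath}
	Fix $v$. For $n=\tuple{w,y}$, the sentence $\beta(\num{e},\num{v},\num{n})$ has the status of $\gamma_w(y)$ if $w\prec v$, and it is plainly false otherwise. So all these sentences are classical iff every $w\prec v$ is in $G$. Moreover,
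	\begin{displaymath}
		\{n:T\beta(\num{e},\num{v},\num{n})\}=P^{\prec v}.
	\end{displaymath}
	Both claims now follow from (iii), applied to $\beta(\num{e},\num{v},u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_main}]
	Apply Theorem \ref{th_normal_form} to the formula $\exists Y\,(\Phi(Y)\subseteq Y\wedge x\notin Y)$. The classes form a model of $\ACA_0$, so we obtain a primitive recursive $R$ such that for every $x\in M$ the following are equivalent:
	\begin{itemize}
		\item[(a)] Some closed class does not contain $x$.
		\item[(b)] Some class $f$ is a function with $R(x,f[m])$ for all $m\in M$.
	\end{itemize}
	Let $w\prec v$ hold iff there are $x$, $n$, and a sequence $\sigma$ such that
	\begin{displaymath}
		v=\tuple{x,\sigma},\qquad w=\tuple{x,\sigma^\frown n},\qquad R(x,\sigma).
	\end{displaymath}
	Let $G$ and $P$ be given by Proposition \ref{prop_recursion} for this relation and the formula $x\in\Next(X)$.

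	If some nonempty subclass of $G$ has no $\prec$-minimal element, we are done by Lemma \ref{lem_rank}. So assume that every nonempty subclass of $G$ has one, and consider the class
	\begin{displaymath}
		W=\{x:\tuple{x,\emptyset}\in G\}.
	\end{displaymath}
	We claim that $W$ is the intersection of all closed classes.

	Suppose that $x\notin W$. Every element outside $G$ has a $\prec$-predecessor outside $G$. Using induction for $\La_T$, we can therefore define $f$ by recursion, letting $f(m)$ be the least $n$ such that
	\begin{displaymath}
		\tuple{x,f[m]^\frown n}\prec\tuple{x,f[m]}\quad\textnormal{and}\quad\tuple{x,f[m]^\frown n}\notin G.
	\end{displaymath}
	This $f$ witnesses (b), so some closed class does not contain $x$.

	Suppose that $x\in W$ and that $f$ witnesses (b). Then $\tuple{x,f[m+1]}\prec\tuple{x,f[m]}$ for all $m$. By induction on $m$, all these pairs are in $G$. They form a nonempty subclass of $G$ with no minimal element, contrary to our assumption. Hence (b) fails, and $x$ belongs to every closed class. This proves the claim.

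	For every closed class $Y$ we now have $\Phi(W)\subseteq\Phi(Y)\subseteq Y$. Thus $\Phi(W)\subseteq W$. By monotonicity, $\Phi(W)$ is itself a closed class, so $W\subseteq\Phi(W)$. Hence $W$ is a fixed point.

	Finally, let $Y=\{y:\neg\exists x\in W\ x\cf y\}$. Since $W\perp Y$, we have $W=\Phi(W)\perp\Phi(Y)$. This says that $\Phi(Y)\subseteq Y$. By the claim $W\subseteq Y$, so $W$ is coherent.
\end{proof}

\subsection{A uniform definition of strong Kleene truth}

So far, the definition of the fixed point may depend on the model and use parameters. We now remove both dependencies, which answers Fujimoto's question.

\begin{theorem} \label{th_uniform}
	For every positive operator $\Phi$ respecting $\cf$, there is a formula $\tau(x)$ such that $\WKF$ proves that $\{x:\tau(x)\}$ is a coherent fixed point of $\Phi$. In particular, $\WKF$ defines $\KF+\Cons$.
\end{theorem}

\begin{proof}
	For an $\La_T$-formula $\psi(x,y)$, let $C_\psi(y)$ be the formula saying that $\{x:\psi(x,y)\}$ is a coherent fixed point of $\Phi$. By Theorem \ref{th_main}, every model of $\WKF$ satisfies one of the sentences $\exists y\,C_\psi(y)$. By compactness, there are $\psi_0,\ldots,\psi_k$ such that
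	\begin{displaymath}
		\WKF\vdash\bigvee_{i\leq k}\exists y\,C_{\psi_i}(y).
	\end{displaymath}
	Let $\psi(x,y)$ be the formula $\bigvee_{i\leq k}\exists z\,\big(y=\tuple{i,z}\wedge\psi_i(x,z)\big)$. Then $\WKF\vdash\exists y\,C_\psi(y)$. By induction, there is provably a least such $y$. Let $\tau(x)$ say that $\psi(x,y)$ holds for this $y$.

	If $\Phi=\Phi_s$, then $\tau$ provably satisfies the truth axioms of $\KF$ and $\Cons$. Substituting $\tau$ for $T$ in an induction axiom gives another induction axiom.
\end{proof}

Let $\PUTB$ be the extension of $\PAT$ by the axioms $\forall\bar{x}\,\big(T\eta(\num{\bar{x}})\equiv\eta(\bar{x})\big)$, for all formulae $\eta$ in which $T$ occurs only positively.

\begin{cor} \label{cor_all}
	Each of the following theories defines all the others:
	\begin{displaymath}
		\WKF,\quad\WKF+\Cons,\quad\KF,\quad\KF+\Cons,\quad\KF+\Comp,\quad\PUTB.
	\end{displaymath}
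\end{cor}

\begin{proof}
	Definability is transitive, and every theory defines its subtheories. By Theorem \ref{th_uniform}, applied to $\Phi_w$ and $\Phi_s$, the theory $\WKF$ defines $\WKF+\Cons$ and $\KF+\Cons$.

	The remaining steps are known from \cite{cantini}, \cite{halbach09}, and \cite{fujimoto}. The formula $x\in\Sent\wedge\neg Fx$ defines $\KF+\Comp$ in $\KF+\Cons$. The theory $\KF+\Comp$ contains $\KF$, which contains $\PUTB$. Lastly, the diagonal lemma gives a $T$-positive formula $\eta(x)$ equivalent to $x\in\Phi_w(\{y:T\eta(\num{y})\})$. Then $\PUTB$ proves that $\{x:T\eta(\num{x})\}$ is a fixed point of $\Phi_w$, so it defines $\WKF$.
\end{proof}

\subsection{The role of induction}

Our argument avoids assuming transfinite induction, but it does use ordinary induction for formulae containing $T$. This use cannot be eliminated.\footnote{The proof below adapts two ideas from the study of typed positive truth: the weak Kleene models of \cite{lelykwcislo}, and the definition of the standard cut by a total formula in \cite{clw}.}

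\begin{theorem} \label{th_no_induction}
	$\WKF^-+\Cons$ does not define $\KF^-$.
\end{theorem}

\begin{proof}
	Take an arithmetical completion of $\PA$, and let $M$ be its prime model. Then $M$ is nonstandard, and each of its elements is definable without parameters. We present $M$ on the natural numbers so that its elementary diagram is arithmetical. We will find an arithmetical $X$ with $(M,X)\models\WKF^-+\Cons$, and show that no arithmetical $Y$ satisfies $(M,Y)\models\KF^-$. This suffices, since all sets definable in $(M,X)$ are arithmetical.

	Let $X^0=\emptyset$, $X^{n+1}=\Phi_w(X^n)$, and $X=\bigcup_{n\in\omega}X^n$. The sets $X^n$ are increasing and coherent, and each is defined in $M$ by a formula computable from $n$. Thus $X$ is arithmetical and coherent, and $X\subseteq\Phi_w(X)$.

	By a chain of length $n$ from $\phi$ we mean a coded sequence $\phi=\phi_0,\ldots,\phi_n$ in which each $\phi_{i+1}$ is a component of $\phi_i$. For any $Z$, the set $\Phi_w(Z)$ decides a sentence iff $Z$ decides all its components. So for $n\in\omega$, the set $X^n$ decides $\phi$ iff there is no chain of length $n$ from $\phi$.

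	Let $\phi\in\Phi_w(X)$. Each component of $\phi$ is decided by some $X^n$, so there is no chain of nonstandard length from $\phi$. By overspill in $M$, there is $n\in\omega$ with no chain of length $n+1$ from $\phi$. Then $X^n$ decides all components of $\phi$. As $X$ is coherent, it agrees with $X^n$ on these components and their negations. Hence $\phi\in X^{n+1}$. Thus $X$ is a fixed point of $\Phi_w$, and $(M,X)\models\WKF^-+\Cons$.

	Now let $(M,Y)\models\KF^-$. In this model, negation exchanges plain truth and plain falsity. A conjunction or a universal sentence is plainly true if all its components are, and plainly false if one of them is. In particular, numerical instances of standard $\La$-formulae are classical and have their correct values.

	Let $\Delta(n,x,s)$ be an $\La$-formula saying that $s$ is the sentence $\forall v\,(\eta(v)\equiv v=\num{x})$ for some $\La$-formula $\eta(v)$ with code below $n$. Put
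	\begin{displaymath}
		\nu(n):=\neg\,\forall x\,\exists s\,\big(\Delta(n,x,s)\wedge Ts\big).
	\end{displaymath}
	If $n$ is standard, some $x$ is not defined by any formula with code below $n$. For this $x$, all instances of the conjunction are plainly false, so $\nu(\num{n})$ is plainly true. If $n$ is nonstandard, every $x$ has a standard definition, whose code is below $n$. So for every $x$ some instance of the conjunction is plainly true, and $\nu(\num{n})$ is plainly false.

	It follows by external induction that a standard $\La$-sentence holds in $\mathbb{N}$ iff its relativisation to $\nu$ belongs to $Y$. By Tarski's theorem, $Y$ is not arithmetical.
\end{proof}

\section{Conclusions}

We close with some comments on the scope of the results and on their interpretation.

\subsection{Further consequences}

The translations in Corollary \ref{cor_all} replace $T$ by a fixed formula and leave arithmetic untouched. Hence the same models of $\PA$, of any cardinality, expand to models of the six theories. We also recover Fujimoto's theorem that $\WKF$ and $\KF$ have the same arithmetical consequences, with no use of ordinal analysis. Since $\KF+\Cons$ has only finitely many axioms beyond $\PAT$, its proofs of arithmetical sentences translate into $\WKF$ with at most polynomial growth.

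The proof of Theorem \ref{th_main} uses the truth axioms only through Proposition \ref{prop_recursion}, so further primitive connectives do no harm. For instance, we may add to $\WKF$ the conditional of Feferman's theory of determinate truth \cite{feferman08}, with the clauses
\begin{displaymath}
	T(\phi\rightarrow\psi)\equiv F\phi\vee(T\phi\wedge T\psi),\qquad F(\phi\rightarrow\psi)\equiv T\phi\wedge F\psi.
\end{displaymath}
The corresponding operator is again positive and respects $\cf$. So the resulting theory, with or without $\Cons$, can be added to the list in Corollary \ref{cor_all}.

\subsection{Weak versus strong evaluation}

A strong Kleene disjunction can ignore a disjunct with no truth value, whereas a weak one cannot. This makes it natural to expect that $\WKF$ is conceptually weaker, and Theorem \ref{th_no_induction} confirms the expectation for the bare compositional axioms.

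With induction the difference disappears, but not because we translate one connective into the other. Our definition uses the classical logic surrounding $T$ to distinguish two cases. Either the classical part of the tree is well-founded, and then we can use transfinite induction, or it is not, and then its ill-foundedness drives the rank argument. We do not claim that the new predicate extends the old one, or that the old one can be recovered from it. In particular, our results leave open whether $\WKF$ and $\KF$ are bi-interpretable.

\subsection{Limitations on the choice of language} \label{sec_language}

The assumption that (A) or (B) holds cannot simply be dropped. By \cite{cain}, the language with $0,S,+,\times,T$ has a coding for which the weak Kleene construction over $\mathbb{N}$ closes at stage $\omega$. The resulting model of $\WKF$ is hyperarithmetical, and so are all its definable sets.

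On the other hand, let $(\mathbb{N},Y)\models\KF$. Both $Y$ and $\{\phi:\neg\phi\notin Y\}$ contain the least strong Kleene fixed point, so $Y$ agrees with that fixed point on the sentences which it decides. Under any coding, every hyperarithmetical set is defined in the least strong Kleene fixed point by a formula all of whose instances are decided (see \cite{kripke} and \cite{cain}). Hence every such set is reducible to $Y$, and $Y$ is not hyperarithmetical.

Thus, as a direct consequence of \cite{cain}, $\WKF$ does not define $\KF$ for that coding. By case (B) of Theorem \ref{th_uniform}, it does for a polynomial coding of the same language. Once cut-off subtraction is available, the answer is positive regardless of the coding.

\section*{Appendix -- notation for syntax and coding}

\begin{itemize}
	\item $\Sent$ is the set of codes of $\La_T$-sentences. We identify expressions with their codes, and write $\qcr{\phi}$ for the numeral of the code of $\phi$ when it occurs inside a term.
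	\item $\num{x}$ is the numeral with value $x$. For a tuple $\bar{x}$, we write $\num{\bar{x}}$ for the tuple of numerals.
	\item $\val{t}$ is the value of the closed term $t$. This function is definable in $\PA$, and we do not assume that $\La$ has a symbol for it.
	\item $\eta(\num{x})$ is the result of substituting $\num{x}$ for the indicated variable of $\eta$. Expressions such as $T(\phi\wedge\psi)$ abbreviate formulae which describe the relevant syntactic operation.
	\item $\neg^k\theta$ is $\theta$ preceded by $k$ negation signs, where $k$ may be nonstandard.
	\item $\tuple{x,y}$ is Cantor's bijective pairing function.
	\item $\emptyset$ also denotes the empty sequence, $\sigma^\frown n$ is the sequence $\sigma$ extended by $n$, and $f[m]$ is the coded sequence $f(0),\ldots,f(m-1)$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{avigad} J. Avigad, On the relationship between $\mathrm{ATR}_0$ and $\widehat{\mathrm{ID}}_{<\omega}$, \emph{Journal of Symbolic Logic} 61 (1996), 768--779.

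\bibitem{cain} J. Cain and Z. Damnjanovic, On the weak Kleene scheme in Kripke's theory of truth, \emph{Journal of Symbolic Logic} 56 (1991), 1452--1468.

\bibitem{cantini} A. Cantini, Notes on formal theories of truth, \emph{Zeitschrift f\"ur mathematische Logik und Grundlagen der Mathematik} 35 (1989), 97--130.

\bibitem{cieslinski} C. Cie\'sli\'nski, Nonconservativity of $\mathrm{CT}^-+\mathrm{PS}$ over PA, arXiv:2612.11590, 2026.

\bibitem{clw} C. Cie\'sli\'nski, M. \L{}e\l{}yk, and B. Wcis\l{}o, Models of $\mathrm{PT}^-$ with internal induction for total formulae, \emph{Review of Symbolic Logic} 10 (2017), 187--202.

\bibitem{feferman91} S. Feferman, Reflecting on incompleteness, \emph{Journal of Symbolic Logic} 56 (1991), 1--49.

\bibitem{feferman08} S. Feferman, Axioms for determinateness and truth, \emph{Review of Symbolic Logic} 1 (2008), 204--217.

\bibitem{fujimoto} K. Fujimoto, Relative truth definability of axiomatic truth theories, \emph{Bulletin of Symbolic Logic} 16 (2010), 305--344.

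\bibitem{gaifman} H. Gaifman and C. Dimitracopoulos, Fragments of Peano's arithmetic and the MRDP theorem, in \emph{Logic and Algorithmic}, Monographies de L'Enseignement Math\'ematique 30, 1982, 187--206.

\bibitem{halbach09} V. Halbach, Reducing compositional to disquotational truth, \emph{Review of Symbolic Logic} 2 (2009), 786--798.

\bibitem{halbach} V. Halbach, \emph{Axiomatic Theories of Truth}, Cambridge University Press, 2011.

\bibitem{kossakwcislo} R. Kossak and B. Wcis\l{}o, Disjunctions with stopping conditions, \emph{Bulletin of Symbolic Logic} 27 (2021), 231--253.

\bibitem{kripke} S. Kripke, Outline of a theory of truth, \emph{Journal of Philosophy} 72 (1975), 690--716.

\bibitem{lachlan} A. H. Lachlan, Full satisfaction classes and recursive saturation, \emph{Canadian Mathematical Bulletin} 24 (1981), 295--297.

\bibitem{lelykwcislo} M. \L{}e\l{}yk and B. Wcis\l{}o, Models of positive truth, \emph{Review of Symbolic Logic} 12 (2019), 144--172.

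\bibitem{simpson} S. G. Simpson, \emph{Subsystems of Second Order Arithmetic}, second edition, Cambridge University Press, 2009.

\bibitem{speranski} S. O. Speranski, Notes on the computational aspects of Kripke's theory of truth, \emph{Studia Logica} 105 (2017), 407--429.

\bibitem{wcislo} B. Wcis\l{}o, Saturation properties for compositional truth with propositional correctness, \emph{Annals of Pure and Applied Logic} 176 (2025), 103512.

\end{thebibliography}

\end{document}
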